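# Unlinking cascade and metallic phases of a nodal-link semimetal in an incommensurate potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the nodal-link semimetal in a one-dimensional incommensurate potential of strength $V$, for which Wang, Hu and Chen found three phase transitions numerically. We prove that there are infinitely many, and that they begin at arbitrarily weak potential. The Hopf link survives on a set of $V$ that has density one at $V=0$. Every point of this set is a limit of intervals in which the link is replaced by two adjacent loops, and of intervals in which it is replaced by two nested loops. All three states are semimetals with a linear density of states. We also prove that the system is a metal for all large $V$ and for a set of positive measure in $1<V<3/2$. A $\mathbb Z_2$ index explains the nodal loop seen at intermediate $V$.

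## I. Introduction

In a nodal-line semimetal the conduction and valence bands touch along closed curves, and these curves can be linked or knotted [1–3]. In a crystal with the protecting symmetry, the linking changes only when nodal lines touch and reconnect [3,4]. A link is therefore stable against small periodic perturbations that respect the symmetry.

Less is known once translation invariance is broken. Numerical work shows that incommensurate potentials drive Weyl semimetals into metallic phases [5,6]. Mastropietro proved that Weyl points survive a weak quasiperiodic potential if their separation satisfies a Diophantine condition [7], and a related theorem holds for twisted bilayer graphene [8]. These theorems concern nodal points and exclude resonances. For nodal knots, transitions driven by random disorder have been proposed on renormalization-group grounds [9]. The work closest to ours is that of Wang, Hu and Chen [10], who diagonalized finite samples of a nodal-link semimetal in a one-dimensional incommensurate potential. They reported a nodal-link phase at weak potential, a metal for $V\approx1.5$–$1.8$, a loop semimetal for $V\approx1.8$–$4.6$, and a second metal beyond.

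Is the link really a stable phase, and do the metals persist in the infinite system? We answer both questions for the model and parameters of Ref. [10]. The metals persist. The weak-potential regime, however, contains infinitely many unlinking transitions, caused by resonances at the two points where the projected rings cross. To our knowledge neither statement has been established before.

Section II introduces the model and states the results, and Sec. III summarizes them. The proofs are in Appendices A–D.

## II. Model and results

The clean Hamiltonian [1,10] is $H_0=d_x\tau_x+d_z\tau_z$, with

$$
\begin{aligned}
d_x&=2\sin k_x\sin k_z+2\sin k_y\Big(m_0-\sum_i\cos k_i\Big),\\
d_z&=\sin^2k_x+\sin^2k_y-\sin^2k_z-\Big(m_0-\sum_i\cos k_i\Big)^2 .
\end{aligned}\tag{1}
$$

The potential on layer $l$ along $z$ is $V\cos(\beta l+\theta)$. We fix $m_0=5/2$, $\beta=2\pi\alpha$ and $\alpha=(\sqrt5-1)/2$, and write $\kappa=(k_x,k_y)$ and $k=k_z$. Each $\kappa$ labels an infinite chain, whose spectrum and density of states (DOS) do not depend on $\theta$.

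The *Fermi set* $\mathcal F$ is the set of $\kappa$ for which zero is in the spectrum of the chain. Let $\mathcal N(E)$ be the fraction of all states with energy in $[-E,E]$. The system is a *semimetal* if $\mathcal F$ is nonempty and $\mathcal N(E)/E\to0$ as $E\to0$. It is a *metal* if $\liminf_{E\to0}\mathcal N(E)/E>0$.

With $M=m_0-\cos k_x-\cos k_y$, Eq. (1) factorizes as

$$
q\equiv d_z+id_x=(e^{ik}-b)(a-e^{-ik}),\qquad a,b=M\pm\sin k_x-i\sin k_y. \tag{2}
$$

The two nodal rings project onto the loops $|a|=1$ and $|b|=1$. These cross at $K_\pm=(0,\pm k_0)$, where $k_0=\arccos(3/4)$, and enclose a central lens and two crescents.

In the Aubry-dual representation [11], which has the same spectrum and DOS, the potential couples $k$ to $k\pm\beta$. In an eigenbasis of $\tau_y$ we have $H_0=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}$. Interchanging the two components on the odd dual sites brings the full Hamiltonian to the form $\begin{pmatrix}0&D\\ D^\dagger&0\end{pmatrix}$, where

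$$
(Du)_m=\frac V2(u_{m+1}+u_{m-1})+q_mu_m,\qquad
q_m=\begin{cases}q(\kappa,k+m\beta),&m\text{ even},\\ \overline{q(\kappa,k+m\beta)},&m\text{ odd}.\end{cases}\tag{3}
$$

The energies are thus plus and minus the singular values of the complex symmetric matrix $D$.

At special momenta $D$ reduces to an Aubry–André operator. At $K_\pm$ one has $q=e^{\mp ik_0}(2\cos k-3/2)$, and the constant phase can be gauged away. At $\Gamma=(0,0)$ one has $q=\cos k-5/4$.

We first consider a weak potential.

**Theorem 1.** *There are $V_1>0$ and a set $S\subset(0,V_1)$, with $|S\cap(0,v)|/v\to1$ as $v\to0$, such that the following hold.*

*(a) For $V\in S$, $\mathcal F$ consists of two smooth loops that cross exactly at $K_\pm$. It is the projection of a Hopf link, namely the nodal set of a translation-invariant model to which $D$ is congruent.*

*(b) Every neighborhood of every point of $S$ contains an open interval on which $\mathcal F$ consists of two disjoint loops side by side. It also contains an open interval on which $\mathcal F$ consists of two disjoint nested loops.*

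*(c) In all these cases $cE^2\le\mathcal N(E)\le CE^2$ for small $E$, with positive constants depending on $V$.*

The topology of $\mathcal F$ therefore changes infinitely often in every interval $0<V<v$.

The mechanism is as follows. Above a crossing, the two rings are separated in $k_z$ by an amount $\omega(V)$ that varies with $V$. When $\omega$ passes through $n\beta$ modulo $2\pi$, scattering of order $|n|$ joins the rings. By Eq. (3), the second ring enters complex conjugated when $n$ is odd, so the parity of $n$ decides how they reconnect. Even $n$ detaches the two crescents, while odd $n$ merges them into an annulus.

We next turn to the metallic phases. Let $f(V)$ be the fraction of states above the energy $5/2$ for the chain

$$
(h_V\phi)_l=\phi_{l+1}+\phi_{l-1}+2V\cos(\beta l+\theta)\,\phi_l , \tag{4}
$$

which describes the point $\Gamma$. The function $f$ is continuous. Write $|x|_{\mathbb T}$ for the distance from $x$ to $2\pi\mathbb Z$. We call a value $f$ *Diophantine* if, for some $\gamma,\tau>0$,

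$$|4\pi f-n\beta|_{\mathbb T}\ge\gamma(1+|n|)^{-\tau}\quad\text{for all } n\in\mathbb Z .$$

Almost every value is Diophantine.

**Theorem 2.** *(a) If $V_0>1$ and $f(V_0)$ is Diophantine, the system is a metal at $V_0$. Every neighborhood of $V_0$ contains a set of metallic $V$ of positive measure.*

*(b) Such points $V_0$ exist in $1<V_0<3/2$.*

*(c) The system is a metal for every sufficiently large $V$.*

Theorems 1 and 2 prove that a semimetal–metal transition takes place. They also show that metallic states occur below the window $1.5$–$1.8$ reported in Ref. [10].

Finally we consider the loop phase. If $5/2$ lies in a gap of $h_V$, then $f\equiv n\alpha \pmod 1$ for an integer label $n$ [12].

**Theorem 3.** *Let $V<49/4$, and let $5/2$ lie in a gap of $h_V$ with odd label. Then $\Gamma$ and $(\pi,\pi)$ are gapped, and every path between them meets $\mathcal F$. This occurs on infinitely many disjoint intervals in $1<V<7$, one of which has the principal label $n=-1$.*

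For comparison, a two-site estimate with second-order level shifts places the edges of the principal gap at

$$\frac54\approx0.362V\pm\frac12+\frac1{5+3.59V},$$

that is, at $V\approx1.8$ and $4.7$. This estimate is not used in any proof, but it agrees well with the loop window of Ref. [10].

## III. Summary

A weak incommensurate potential preserves the nodal link for most strengths, but none of the strengths in $S$ lies in an interval of stability. Resonances at the crossings produce infinitely many transitions to two kinds of unlinked semimetal. Stronger potentials produce metals in the thermodynamic limit, and an odd gap label at $\Gamma$ enforces a nodal set separating $\Gamma$ from the zone corner.

Several questions remain open. The threshold $V_1$ is not explicit, and we have not classified the remaining weak strengths, which have density zero at $V=0$. We have not shown that the metallic set below $V=3/2$ contains an interval. Theorem 3 protects the loop, but does not prove that the DOS vanishes in its window.

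## Appendix A

Here we prove the normal form used for both the semimetal and the metal. It is a KAM iteration in the tradition of Refs. [13,14], performed by congruence at zero energy. Below, $c$ and $C$ denote positive constants that may change from line to line.

Let $M(p,x)$ be a matrix indexed by $\mathbb Z$, with $s\times s$ blocks, depending on $x\in\mathbb T$ and on a parameter $p$ in an open set. We call it *covariant* if

$$M_{m+1,l+1}(p,x)=\iota M_{ml}(p,x+\beta),$$

where $\iota$ is fixed to be either the identity or complex conjugation. Let $\#$ be either the transpose or the adjoint. We use the submultiplicative norm

$$\|M\|_\eta=\sum_me^{\eta|m|}\|M_{m0}\|_{C^3},$$

with derivatives taken in $(p,x)$. A block-diagonal covariant matrix is identified with its symbol $A(p,x)=A_{00}$.

Two covariant matrices are *equivalent* if they differ by invertible covariant factors and invertible direct summands. Let $\mathcal N_M(E)$ be the mean number per site of singular values of $M$ in $[0,E]$. By the min–max principle [15], equivalent matrices satisfy

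$$\mathcal N_M(cE)\le\mathcal N_{M'}(E)\le\mathcal N_M(CE)\tag{A1}$$

for small $E$. One is invertible exactly when the other is.

**Lemma.** *Let $\tau\ge1$ and $0<\gamma,\eta\le1$. Let $A=A^\#$ be block diagonal, and let $F=F^\#$ satisfy $\|F\|_\eta\le\epsilon\le c(\gamma\eta)^{160\tau}$. Here $c$ depends only on $s$, $\tau$ and a bound on $\|A\|$. Then*

$$Z^\#(A+F)Z=A_*+R,$$

*where $A_*=A_*^\#$ is block diagonal and the following hold.*

*(i) $\|Z-1\|_{\eta/2}\le C\epsilon^{9/10}$ and $\|A_*-A-\operatorname{diag}F\|\le C\epsilon^{3/2}$.*

*(ii) Suppose that, on some set of parameters,*

$$|\det A_*(p,x)|+|\det A_*(p,x+m\beta)|\ge\gamma|m|^{-\tau}\tag{A2}$$

*for all $x$ and $0<|m|\le N$. On that set $R$ coincides with a covariant $\#$-symmetric matrix whose $\eta/2$-norm is at most $Ce^{-(\eta N)^{1/3}/2}$. If (A2) holds for all $m\neq0$, then $R=0$ there.*

*(iii) The output at $p$ depends only on the input at $p$. It is real where the input is real, and $Z=1$, $A_*=A$ where $F=0$.*

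*Proof.* Set

$$\epsilon_j=\epsilon^{(3/2)^j},\quad L_j=\ln\frac1{\epsilon_j},\quad \eta_j=\frac\eta2(1+2^{-j}),\quad N_j=\frac{2^{j+2}L_j}{\eta},\quad t_j=\frac\gamma4N_j^{-\tau}.$$

Since $2^j\le L_j^2$, we have $N_j\le4L_j^3/\eta$. The hypothesis on $\epsilon$ then gives $Ct_j^{-8}\le\epsilon_j^{-1/10}$ for every $j$.

Start from $A_0=A$ and $F_0=F$, and suppose that $\|F_j\|_{\eta_j}\le\epsilon_j$. Let $B_m$ be the $m$th block of $A_j$, and put $w_m=|\det B_m|^2$. Fix a smooth function $\zeta$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. Put $\zeta_{ml}=\zeta((w_m+w_l)/t_j^2)$. For $0<|m-l|\le N_j$ define

$$(X_j)_{ml}=-\frac{\zeta_{ml}}{w_m+w_l}\,w_mB_m^{-1}(F_j)_{ml},\qquad (R_j)_{ml}=(1-\zeta_{ml})(F_j)_{ml},\tag{A3}$$

and let the other blocks vanish. The factor $w_mB_m^{-1}=\overline{\det B_m}\operatorname{adj}B_m$ is smooth. Hence $X_j$ and $R_j$ have norm at most $Ct_j^{-8}\epsilon_j\le\epsilon_j^{9/10}$.

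The two weights $w_m/(w_m+w_l)$ and $w_l/(w_m+w_l)$ add up to one, so

$$(A_jX_j+X_j^\#A_j)_{ml}=-\zeta_{ml}(F_j)_{ml}.$$

Put $A_{j+1}=A_j+\operatorname{diag}F_j$, and define $F_{j+1}$ by

$$(1+X_j)^\#(A_j+F_j-R_j)(1+X_j)=A_{j+1}+F_{j+1}.$$

The part of $F_j$ with $|m-l|>N_j$ has $\eta_{j+1}$-norm at most $\epsilon_j^2$. The other terms of $F_{j+1}$ are bounded by $C\epsilon_j^{9/5}$. Thus $\|F_{j+1}\|_{\eta_{j+1}}\le\epsilon_{j+1}$.

Let $Z_j=(1+X_j)(1+X_{j+1})\cdots$. In the limit we obtain the claimed identity and (i), with

$$Z=Z_0,\qquad A_*=\lim_jA_j,\qquad R=\sum_jZ_j^\#R_jZ_j .$$

Assume now (A2). Since $\|A_*-A_j\|\le2\epsilon_j\ll t_j$, we have $\zeta_{ml}=1$, and hence $R_j=0$, whenever $N_j\le N$. The first remaining index has $L_j>(\eta N/4)^{1/3}$, which proves (ii). Property (iii) follows from (A3). ∎

We also need two elementary facts.

**(F1)** Suppose that $|\omega_0-m\beta|_{\mathbb T}\ge\gamma|m|^{-\tau}$ for all $m\ne0$. Then $\omega_0$ belongs to, and is a density point of,

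$$G=\{\omega:\ |\omega-m\beta|_{\mathbb T}\ge\tfrac\gamma2|m|^{-\tau-2}\text{ for all }m\neq0\}.$$

Indeed, only the excluded intervals with $|m|\ge(\gamma/2r)^{1/\tau}$ come within $r$ of $\omega_0$. Their total length is $O(r^{1+1/\tau})$. For the golden mean, $|m\beta|_{\mathbb T}\ge c/|m|$, so this applies to $\omega_0=0$.

**(F2)** Let $\varphi$ be Lipschitz on a ball, and let it take two values between which $G$ has positive measure. Then $\varphi^{-1}(G)$ has positive measure.

To see this, join the two points by a segment. The image of each nearby parallel segment meets $G$ in positive measure. Lipschitz maps preserve null sets, so Fubini's theorem gives the claim.

In particular, if $\varphi(p_0)\in G$ is a density point of $G$, then $\varphi^{-1}(G)$ has positive measure in every ball around $p_0$. The case of constant $\varphi$ is trivial.

## Appendix B

Here we prove Theorem 1.

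**1. The renormalized link.** We have

$$|b|^2-1=(\tfrac52-\cos k_x-\sin k_x)(\tfrac52-\cos k_x-\sin k_x-2\cos k_y),$$

and $|a|^2-1$ follows by $k_x\to-k_x$. The first factor is positive. The second vanishes regularly on one contractible loop. The two loops meet only at $K_\pm$, and do so transversally. Above $K_\pm$ the $a$ ring has height $\pm k_0$ and the $b$ ring has height $\mp k_0$. Thus zero is a regular value of $q$, and its zero set is a Hopf link.

Multiply $D$ on both sides by $\operatorname{diag}(e^{i(-1)^m\varphi/2})$, with $\varphi=k_0\sin k_y/\sin k_0$. This replaces $q$ by $e^{i\varphi}q$ and leaves the hopping unchanged. In this gauge $q(K_\pm,k)=2\cos k-3/2$.

Apply the Lemma with $\iota$ equal to conjugation, $\#$ the transpose, $A=q$, $F$ the hopping, $p=(\kappa,V/V_1)$ and $\eta=1$. The constants $\gamma$ and $\tau$ are fixed in step 2, and $V_1$ is then taken small. We obtain

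$$Z^TDZ=q_*+R,$$

where $q_*$ is $C^3$-close to $q$. Its zero set is again a Hopf link with two transversal crossings in projection.

By (iii), $q_*$ is real at $K_\pm$ and is the same at both points. It has two real zeros $k_\pm(V)\approx\pm k_0$ there, so the crossings remain exactly at $K_\pm$. Put $\omega(V)=k_+-k_-$. Then

$$|q_*(\kappa,k)|+|q_*(\kappa,k+m\beta)|\ge c\min\Big\{|m\beta|_{\mathbb T},\ \min_\pm|m\beta\pm\omega|_{\mathbb T}+\operatorname{dist}(\kappa,\{K_+,K_-\})\Big\}.\tag{B1}$$

Indeed, if the left side equals a small number $t$, both points are within $Ct$ of the link. If they are near the same ring, which is a graph over its projection, then $|m\beta|_{\mathbb T}\le Ct$. If they are near different rings, transversality puts $\kappa$ within $Ct$ of a crossing and $m\beta$ within $Ct$ of $\pm\omega$.

**2. Nonresonant strengths.** The number $e^{ik_0}=(3+i\sqrt7)/4$ is algebraic. For $m\neq0$, the linear form in logarithms $ik_0-(m\alpha+j)i\pi$ is therefore nonzero by the Gelfond–Schneider theorem. Baker's theorem [16] bounds such a nonzero form below by a negative power of the height of its algebraic coefficients. Hence

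$$|2k_0-m\beta|_{\mathbb T}\ge\gamma_0|m|^{-\tau_0}\qquad(m\neq0)$$

for some $\gamma_0>0$ and $\tau_0\ge1$.

Put $\tau=\tau_0+2$. By (B1), we can fix $\gamma$ so that (A2) holds for $0<|m|\le N$ whenever

$$|\omega-m\beta|_{\mathbb T}\ge\tfrac{\gamma_0}4|m|^{-\tau}\qquad(0<|m|\le N).\tag{B2}$$

Let $S$ be the set of $V\in(0,V_1)$ with $|\omega(V)-m\beta|_{\mathbb T}\ge\frac{\gamma_0}2|m|^{-\tau}$ for all $m\ne0$. For $V\in S$ we have $R=0$ at every $\kappa$, which proves (a). The set $\{|q_*|\le E\}$ has volume of order $E^2$, so (A1) gives (c) for these $V$.

It remains to find the size of $S$. Since $\omega=2k_0+O(V)$, (B2) holds with $N=cV^{-1/\tau}$, and so $R=O(V^3)$. At $\kappa=K_+$ and $k=k_+$, the vector $u=Z\delta_0=\delta_0+O(V)$ therefore satisfies $Du=O(V^3)$. The rows $m=0,\pm1$ of this equation give

$$2\cos k_+-\tfrac32=\frac{V^2}4\sum_\pm\frac1{2\cos(k_0\pm\beta)-3/2}+O(V^3).$$

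The denominators are approximately $-1.71$ and $-3.50$, both negative. The same equation holds for $k_-$. Therefore $\omega=2k_0+c_2V^2+O(V^3)$ with $c_2>0$.

Since $\omega$ is $C^3$, we have $\omega'=2c_2V+O(V^2)$. We restrict to a smaller interval, again called $(0,V_1)$, on which $\omega'>0$. By (F1), $S$ has density one at $V=0$.

**3. Isolating a resonance.** Fix $V_0\in S$ and a parity. Because $2\alpha$ is badly approximable, there are arbitrarily large $|n|$ of that parity with $|\omega(V_0)-n\beta|_{\mathbb T}\le C/|n|$. Choose an interval $J$ around $V_0$, of length $O(1/|n|)$, on which $\omega-n\beta$ (mod $2\pi$) runs from below $-1/|n|$ to above $1/|n|$.

On $J$, (B2) holds with $N=c|n|^{1/\tau}$. We may therefore replace $R$ by a matrix that is smaller than every power of $1/|n|$.

Let $\Omega$ be a small disk centered at $K_+$, independent of $n$. For large $n$, (B1) implies (A2) for all $m$ outside the disks of half that radius around $K_\pm$. In that outer region the description of step 2 still applies. The spectrum and DOS are even in $k_y$, so it suffices to study $\Omega$.

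We now bring the two resonant zeros to the same dual site. Let $I$ be a short arc around $k_-(V_0)$. Choose smooth real functions $\chi$ and $\vartheta$ supported in $I$, with $\chi=1$ near $k_-(V_0)$ and $\vartheta=\pi/2$ on the support of $\chi$. If $\Omega$ is small, $q_*+i\chi$ has no zero on $\Omega\times I$.

Add a second, decoupled channel with a nowhere vanishing symbol $\psi$ such that

$$\psi(k+n\beta)=\iota^n[q_*(k)+i\chi(k)]\qquad(k\in I).$$

Its derivatives and its inverse can be bounded independently of $n$.

Let $W$ rotate site $m$ of channel 1 into site $m+n$ of channel 2 through the angle $\vartheta(k+m\beta)$. This matrix is real, orthogonal and covariant, and $\|W\|_{1/|n|}\le C$. Wherever the rotation is only partial, the two diagonal entries it mixes are equal. Consequently

$$W^T[(q_*+R)\oplus\psi]W=\operatorname{diag}(q_1,q_2)+F .$$

Here $q_1=q_*+i\chi$. The symbol $q_2(k)$ equals $\iota^nq_*(k-n\beta)$ on $I+n\beta$ and equals $\psi$ elsewhere. Both $q_1$ and $q_2$ vanish only near $k_+$.

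Since $F$ is smaller than every power of $1/|n|$, the Lemma applies again on $\Omega\times J$. We take $s=2$, $\tau=2$, $\eta=1/|n|$, and a small $\gamma$ independent of $n$. Call the resulting symbol $Q_*$.

At $\kappa=K_+$, the non-real entries of $\operatorname{diag}(q_1,q_2)$ lie on rows where $F$ vanishes. These rows stay decoupled under (A3), and they affect the others only through the real weights $w_m$. Hence $Q_*(K_+,k)$ is real for $k$ near $k_+$.

Its diagonal entries have simple zeros that differ from $k_+$ and $k_-+n\beta$ by $o(1/|n|)$. By the choice of $J$, these zeros coincide at some $V_n\in J$. Call the common zero $k_c$.

**4. The resonant normal form.** Take $V=V_n$. Equation (2) gives, to first order in $\kappa-K_+$,

$$\operatorname{Im}q(\kappa,k_0)=2\sin k_0\,\ln|a|,\qquad \operatorname{Im}q(\kappa,-k_0)=2\sin k_0\,\ln|b| .$$

Rescale the two channels by real constants so that the slopes in $k$ are $\mp1$. Expanding around $(K_+,k_c)$, we get

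$$Q_*=\begin{pmatrix}\ell-z+iy_1&g\\ g&\ell+z+iy_2\end{pmatrix}+\mathcal E .\tag{B3}$$

The quantities in this formula are as follows.

- $y=(y_1,y_2)$ are linear coordinates centered at $K_+$, close to the linearizations of $\ln|a|$ and $(-1)^n\ln|b|$.
- $\ell$ is a real linear form in $y$, bounded independently of $n$.
- $z$ is $k-k_c$ shifted by another such form.
- $g$ is a real constant, and $g\to0$ as $|n|\to\infty$.

Put $r=|y|+|z|+|g|$. For $\kappa\in\Omega$ and $|k-k_c|\le\delta$, we have $|\mathcal E|\le\delta'r$ and $|\nabla\mathcal E|\le\delta'$. Here $\delta'$ is as small as we wish if we take $\delta$ small, then $\Omega$ small, and then $|n|$ large. For $|k-k_c|\ge\delta$, $Q_*$ is uniformly invertible.

Let $\Phi$ be the determinant of the explicit matrix in (B3), and let $\Phi_*=\det Q_*$. Then

$$|\Phi_*-\Phi|\le C\delta'r^2,\qquad |\nabla(\Phi_*-\Phi)|\le C\delta'r.\tag{B4}$$

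We use two properties of $\Phi$.

*First, both roots of $\Phi$ in $z$ are real only if $y=0$ and $g=0$.* Their sum is $i(y_1-y_2)$, so they can both be real only if $y_1=y_2$. In that case $z^2=(\ell+iy_1)^2-g^2$. Since $\ell$ vanishes with $y$, this is real and nonnegative only for $y_1=g=0$.

*Second, at each real zero with $r\neq0$, $\partial_z\Phi\ne0$ and $\nabla\Phi$ has real rank two.* The first property gives $\operatorname{Im}\partial_z\Phi=y_1-y_2\neq0$ at such a zero. If $g\ne0$, the radial derivative of $\Phi$ in $(y,z)$ is the nonzero real number $2g^2$, so the rank is two. If $g=0$, exactly one diagonal entry vanishes, and that entry has rank two.

Now fix $y$, take real $z\neq z'$, and put $\tilde r=|y|+|g|+|z|+|z'|$. By the first property, homogeneity and compactness,

$$\frac{|\Phi(y,z)|}{\tilde r^2}+\frac{|\Phi(y,z)-\Phi(y,z')|}{\tilde r\,|z-z'|}\ge c .$$

By (B4) the same bound holds for $\Phi_*$, with $c/2$ in place of $c$. Hence

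$$|\Phi_*(y,z)|+|\Phi_*(y,z')|\ge c|z-z'|^2 .\tag{B5}$$

Since $|m\beta|_{\mathbb T}\ge c/|m|$, this proves (A2) for all $m\ne0$, with a constant independent of $n$. Thus $D$ is exactly equivalent to $Q_*$ throughout $\Omega$.

The coupling $g$ cannot vanish, by the Wronskian argument that Puig used to open Aubry–André gaps [17]. If $g=0$, then $Q_*(K_+,k_c)=0$, so $D$ has two independent square-summable null vectors. But $D$ is tridiagonal with constant nonzero hopping. The Wronskian of the two vectors is constant and tends to zero at infinity, which makes them dependent.

**5. The Fermi set.** For $g\neq0$, the real zeros of $\Phi$ are given by

$$-y_1y_2\left[1+\frac{4\ell^2}{(y_1-y_2)^2}\right]=g^2,\qquad z=\ell\,\frac{y_1+y_2}{y_2-y_1}.$$

They project to two arcs, one in each quadrant with $y_1y_2<0$. Each arc is asymptotic to the two half-axes that bound its quadrant.

By the second property, compactness and (B4), zero is a regular value of $\Phi+t(\Phi_*-\Phi)$ for all $0\le t\le1$. Since $g$ is small, these zero sets cross the boundary of $\Omega$ transversally at four points, close to the four half-axes. They are therefore isotopic and connect the four ends in the same way. At $t=1$ the projection to $\kappa$ is injective by (B5), and it is an immersion because $\partial_z\Phi_*\ne0$.

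Hence $\mathcal F\cap\Omega$ consists of two disjoint smooth arcs, which round off the corners $y_1y_2<0$.

- For even $n$ these are the corners of the crescents, where $\ln|a|\,\ln|b|<0$. Together with the mirror image at $K_-$, this gives two loops side by side.
- For odd $n$ they are the corners of the lens and of the exterior. This gives two nested loops.

For $V$ sufficiently close to $V_n$, the change in $Q_*$ is much smaller than $|g|$ and can be absorbed in $\mathcal E$. The conclusions therefore hold on an open interval, which proves (b).

Finally, zero is a regular value of $\Phi_*$ and $Q_*$ never vanishes. The smaller singular value of $Q_*$ is thus comparable to the distance from the nodal curve, and (A1) gives (c). ∎

## Appendix C

Here we prove Theorem 2. The Lemma is now applied in real space, where it removes the hopping along $z$.

**1. Reduction near $\Gamma$.** The equation $Du=0$ has the transfer matrices

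$$T_m=\iota^mT(k+m\beta),\qquad T=\begin{pmatrix}-2q/V&-1\\1&0\end{pmatrix},$$

with $\iota$ equal to conjugation.

More generally, let $T=(t_{ij})$ have determinant one and $t_{12}\ne0$. Eliminating the second component shows that the first-order operator $w_{m+1}-T_mw_m$ is equivalent to

$$(D_Tu)_m=\frac{u_{m+1}}{t_{12,m}}+\frac{u_{m-1}}{t_{12,m-1}}-\left(\frac{t_{11,m}}{t_{12,m}}+\frac{t_{22,m-1}}{t_{12,m-1}}\right)u_m .\tag{C1}$$

For the matrix $T$ above, $D_T=-2D/V$.

At $p_0=(\Gamma,V_0)$, $T$ is the almost Mathieu cocycle with coupling $1/V_0<1$ and rotation number $f(V_0)/2$. We use the following known result. For Diophantine frequency and coupling below one, this cocycle is analytically reducible whenever its rotation number is Diophantine with respect to the frequency. This follows from the almost reducibility theorem of Avila and Jitomirskaya [18] and Eliasson's theorem [14,19].

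There is consequently an analytic $B:\mathbb T\to SL(2,\mathbb R)$ such that

$$T'(k)=B(k+\beta)^{-1}T(k)B(k)$$

is, at $p_0$, a constant rotation through an angle $\theta_0$. We have $2\theta_0\equiv\pm2\pi f(V_0)$ modulo $\beta\mathbb Z+2\pi\mathbb Z$. Hence $4\theta_0$ satisfies the hypothesis of (F1), and $\theta_0\notin\frac\pi2\mathbb Z$.

Keep the same $B$ for all $p=(\kappa,V)$ near $p_0$. Since $B$ is real, $D$ is equivalent to $D'=-\sin\theta_0\,D_{T'}$. This matrix is symmetric, tridiagonal and analytic in $k$. At $p_0$ it acts as $u_{m+1}+u_{m-1}-2\cos\theta_0\,u_m$.

We now reverse the steps that led to Eq. (3). Let $t(k)=D'_{01}$ and $v(k)=D'_{00}$. The matrix $\begin{pmatrix}0&D'\\ D'^\dagger&0\end{pmatrix}$ becomes a dual chain with hopping $\operatorname{diag}(t,\bar t)$ and on-site term $\begin{pmatrix}0&v\\ \bar v&0\end{pmatrix}$. Its Aubry dual is a Hermitian chain $H'(p,\theta)$, covariant with $\iota$ the identity, whose hopping decays exponentially.

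Let $\sigma_i$ be the Pauli matrices in this basis. The form of the blocks gives

$$\sigma_zH'_{ml}(\theta)\sigma_z=-H'_{ml}(\theta+\pi),\qquad \sigma_x\overline{H'_{ml}(\theta)}\sigma_x=H'_{-m,-l}(-\theta).\tag{C2}$$

At $p_0$, $H'$ is block diagonal with symbol $A=2\cos\theta-2\cos\theta_0\,\sigma_x$.

**2. Positive DOS.** Apply the Lemma to $F=H'-A$ on a small ball around $p_0$, rescaled to unit size, with $\#$ the adjoint. The iteration (A3) preserves both relations (C2). Therefore $\det A_*$ is real, even and $\pi$-periodic in $\theta$.

It has four simple zeros, $\pm\theta_1$ and $\pm\theta_1+\pi$. Here $\theta_1(p)$ is $C^1$ and $\theta_1(p_0)=\theta_0$. It follows that

$$|\det A_*(\theta)|+|\det A_*(\theta+m\beta)|\ge c\min\{|2m\beta|_{\mathbb T},\,|2m\beta\pm4\theta_1|_{\mathbb T}\}.$$

Let $G$ be the set given by (F1) for $\omega_0=4\theta_0$. With $\gamma$ and $\tau$ chosen accordingly, (A2) holds for all $m\neq0$ whenever $4\theta_1(p)\in G$.

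For such $p$, $H'$ is congruent to $A_*$, which has an eigenvalue of size $O(|\theta-\theta_1|)$. By (A1), the chain at $\kappa$ then has a fraction at least $c(p)E$ of its states in $[-E,E]$. By Fatou's lemma, the system is a metal as soon as these $\kappa$ have positive measure.

Applying (F2) in $\kappa$ at fixed $V=V_0$ shows that $V_0$ is metallic. Applying it in $(\kappa,V)$, and then using Fubini's theorem, gives a set of metallic $V$ of positive measure in every neighborhood of $V_0$. This proves (a).

**3. Location of the first metal.** For (b) it suffices, by continuity of $f$, to show that $f(1)<f(3/2)$.

At $V=1$ the DOS of Eq. (4) is even. Counting closed lattice walks gives its second, fourth and sixth moments:

$$4,\qquad 28+8\cos\beta,\qquad 232+144\cos\beta+24\cos2\beta .$$

Markov's inequality with the polynomial $E^2(E^2-7/2)^2$ yields

$$f(1)\le\frac{85+88\cos\beta+24\cos2\beta}{2\,(5/2)^2(11/4)^2}<0.235 .$$

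At $V=3/2$, let $\theta_l\in(-\pi,\pi]$ be the phase of site $l$. Neighboring phases differ by $2\pi-\beta=2.39996\ldots$ modulo $2\pi$. Keep the sites with $|\theta_l|\le0.74$. To each kept site with $|\theta_l|>0.58$, attach the neighbor whose phase has modulus $2\pi-\beta-|\theta_l|\in(1.65,1.82)$. The other neighbor of an attached site has phase of modulus above $2.06$ and is not kept.

The restriction of $h_{3/2}$ to these sites is therefore a direct sum of single sites and pairs. Each has an eigenvalue above $5/2$, because

$$3\cos0.58>\tfrac52,\qquad (\tfrac52-3\cos0.74)(\tfrac52-3\cos1.82)<0.93<1 .$$

By the min–max principle, $f(3/2)\ge0.74/\pi>0.2355$. This proves (b).

**4. Large $V$.** Divide the real-space Hamiltonian by $V$, and apply the Lemma with $A=\cos\theta$, $F=H_0/V$ and $p=\kappa$. The relations (C2) hold. The average of $q$ over $k$ is $-(1+ab)$. By (i), the eigenvalues of $A_*$ are

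$$\cos\theta\pm|1+ab|/V+O(V^{-3/2}).$$

Near $\theta=\pi/2$ we have $\partial_\theta A_*\approx-1$, so both eigenvalues decrease strictly and each has one zero. By symmetry these zeros are $\pi/2\pm\delta(\kappa)$, where $\delta$ is Lipschitz and

$$\delta=|1+ab|/V+O(V^{-3/2}).$$

Moreover $|\det A_*|$ is at least a constant times the squared distance to its zeros. Let $G$ be the set given by (F1) for $\omega_0=0$. Then (A2) holds for all $m\neq0$, with $\tau=6$ and $\gamma$ independent of $V$, whenever $4\delta\in G$.

The quantity $|1+ab|$ equals $5/4$ at $\Gamma$ and $85/4$ at $(\pi,\pi)$. So the range of $4\delta$ covers $[6/V,80/V]$. For large $V$ this interval meets $G$ in positive measure. Fact (F2) and the argument of step 2 prove (c). ∎

## Appendix D

Here we prove Theorem 3. The index is a quasiperiodic analog of the $\mathbb Z_2$ invariant of chains with nonsymmorphic chiral symmetry [20].

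For $\kappa\notin\mathcal F$, the operator $w_{m+1}-T_mw_m$ is invertible, so the recursion has an exponential dichotomy [21]. The initial data at site zero that decay as $m\to+\infty$ form a complex line, which depends continuously on $k$ and $\kappa$. Choose a continuous, periodic, nonvanishing vector $e(k)$ in this line. Since odd sites are conjugated,

$$T(k)e(k)=\mu(k)\,\overline{e(k+\beta)},\qquad \mu(k)\neq0 .$$

Multiplying $e$ by a nonvanishing function changes the winding number of $\mu$ by twice the winding number of that function. Therefore

$$\nu(\kappa)=\operatorname{wind}\mu \pmod 2$$

is well defined and locally constant outside $\mathcal F$.

When $T$ is real, the decaying line is real. Its angle $\vartheta(k)$ increases by $\pm n\pi$ around the circle, where $n$ is the gap label [12,18]. Take $e=e^{i\vartheta}(\cos\vartheta,\sin\vartheta)^T$. Then $\mu$ is a nonvanishing real function times $e^{i\vartheta(k)+i\vartheta(k+\beta)}$, so $\nu\equiv n\pmod 2$.

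Under the hypothesis of the theorem, $\nu(\Gamma)=1$. At $(\pi,\pi)$ we have $q=9\cos k-85/4\le-49/4$. For $V<49/4$ the matrix $D$ is then negative definite, so its label is zero and $\nu=0$. Every path from $\Gamma$ to $(\pi,\pi)$ must therefore meet $\mathcal F$.

It remains to produce the intervals. The hopping in Eq. (4) has norm $2$, so

$$f(7)\ge\pi^{-1}\arccos(9/28)>0.39,$$

whereas $f(1)<0.235$. Infinitely many odd $n$ have $n\alpha \bmod 1$ between these two numbers, and $n=-1$ is one of them.

For each such label the gap of $h_V$ is open for all $V>1$ [18], and its edges are continuous in $V$. The energy $5/2$ lies above this gap near $V=1$ and below it at $V=7$. It therefore lies inside the gap on an interval in between. Different labels give disjoint intervals. ∎
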